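\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newtheorem{statement}{Statement}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Mode conservation across Lorentz boosted frames: Optimal bounds from the rest-frame gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A causal theory has the same total number of modes in every inertial frame. This leaves open where the boosted modes lie, and sharp answers have so far assumed an Onsager-type symmetry. We remove that assumption and treat every causal and stable dispersion polynomial. Our main results are: (i) a necessary and sufficient condition for a boosted mode, at any wavenumber, to be compatible with given rest-frame frequencies $\Omega_j$ at zero wavenumber, and (ii) a conservation law for the number of homogeneous modes with $|\omega|<R$. A boost of rapidity $\chi$ cannot change this number if $\prod_j|R-|\Omega_j||/(R+|\Omega_j|)>\tanh(\chi/2)$, and the threshold is optimal. The absence of spurious modes is the limit $R\to\infty$. We deduce the best possible bounds on the slowest and fastest boosted non-hydrodynamic modes. We also show that a theory with $n\ge3$ purely damped modes at rest can acquire an undamped homogeneous oscillation under a boost, and that the least velocity at which this is possible is $\sin(\pi/n)$.}

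\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\subsection{Motivation and theoretical background}

The linear excitations of a relativistic medium with finitely many fields are the zeroes of a dispersion polynomial. If the medium is causal and stable, they obey $\im\omega\le|\im k|$ for all complex $k$~\cite{Heller,GavBounds}. A Lorentz boost mixes $\omega$ with $k$, so even the homogeneous modes of a moving fluid probe the rest-frame spectrum at complex wavenumbers. It is therefore not obvious how much of the boosted spectrum can be read off from simple data in the local rest frame (LRF).

Bhattacharyya, Mitra, Roy and Singh~\cite{BMRS} studied this question in two ways. They expressed the boosted modes through the Taylor coefficients of the LRF modes, all of which are needed for a non-hydrodynamic mode. They also showed that the additional ``spurious'' modes which a boost may create are incompatible with causality, in agreement with~\cite{HK}. A causal theory thus conserves its total number of modes. Related aspects of boosted spectra are discussed in~\cite{Hoult,RMS,AGR}.

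Quantitative results are known when the relaxation operator is self-adjoint, as follows from Onsager reciprocity and $PT$ symmetry. For such theories Gavassino bounded the boosted relaxation rates using only the LRF spectrum at zero wavenumber~\cite{Gav1}, and then showed that the spectrum spreads out from these points within cones~\cite{Gav2}. Ref.~\cite{Gav1} asks whether such bounds extend to systems without the symmetry, and suggests that the existence of a gap might remain frame independent there. The question arises already in standard hydrodynamics. Serantes~\cite{Serantes}, using a theorem of Knese~\cite{Knese}, realized every causal and stable polynomial by a dissipative first-order system, and found that no such realization of conformal BDNK sound has a normal relaxation operator. He derived how the realizations transform under boosts, and bounded transport coefficients and convergence radii.

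In this work, we determine exactly where the boosted modes of a general causal and stable polynomial can lie, given its LRF frequencies at zero wavenumber. Section~\ref{sec:allowed} gives the necessary and sufficient condition. In Section~\ref{sec:cons}, we use it to strengthen the conservation law of~\cite{BMRS} to a conservation law below a given frequency, with an optimal threshold. The bounds of~\cite{Gav1,Gav2} turn out to fail without Onsager symmetry, and we find their best possible replacements. Section~\ref{sec:close} gives the exact velocity at which the damping of a mode can disappear. We conclude in Section~\ref{sec:summary}. Appendix~\ref{app} proves the matrix inequality on which the analysis rests.

We use several existing ideas. Knese's theorem was applied to dispersion polynomials in~\cite{Serantes}, where a triangular matrix also bounds the norm of the inverse relaxation operator. The triangular matrix below is Liv\v{s}ic's classical model of a dissipative operator. Such model operators are known to maximize resolvents at fixed spectrum~\cite{SZ}, and they lead to spectral variation bounds in terms of Blaschke products~\cite{SMH}. The angle argument in Appendix~\ref{app} goes back to~\cite{HS}, and the first half of Section~\ref{sec:iso} is a special case of the Schwarz lemma of Agler and Young~\cite{AY}.

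\subsection{Notation and convention}

As in~\cite{BMRS}, $(\tilde\omega,\tilde k)$ refer to the LRF and $(\omega,k)$ to the boosted frame,
\begin{equation}\label{boost}
\tilde\omega=\gamma(\omega+vk),\qquad \tilde k=\gamma(k+v\omega),\qquad \gamma=(1-v^2)^{-1/2}.
\end{equation}
We set the speed of light to one and orient the axis so that $0<v<1$. The dispersion polynomials in the two frames are $P(\tilde\omega,\tilde k)$ and $P_v(\omega,k)$. The roots of $P(\tilde\omega,0)$, counted with multiplicity, are $\Omega_1,\dots,\Omega_M$. We call them the LRF frequencies and write $\Gamma_j=-\im\Omega_j$. The number of nonzero $\Omega_j$, that is, of non-hydrodynamic modes, is $n$. A mode is \emph{purely damped} if its frequency is negative imaginary. A theory is \emph{real} if its differential equations have real coefficients.

The wave vector is taken along the boost. A fixed real transverse wave vector can be carried along as a parameter, with the $\Omega_j$ evaluated at that wave vector. For a matrix $X$, we write $\im X=(X-X^\dagger)/2i$, and $\sigma_{\min}(X)$ is its least singular value.

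\section{Allowed spectrum in the boosted frame}\label{sec:allowed}

\subsection{Theoretical set-up}

Fix $0<w\le1$. We call a non-constant polynomial $P$ \emph{admissible} if
\begin{equation}\label{adm}
P(\tilde\omega,\tilde k)\neq0\qquad\text{whenever}\qquad\im\tilde\omega>w\,|\im\tilde k| .
\end{equation}
For $w=1$ this is the usual condition of causality and stability. If the front speed of such a theory is known, $w$ may be lowered to it~\cite{Serantes}. In terms of
\begin{equation}\label{zpm}
z_\pm=\tilde\omega\pm w\tilde k=\gamma\left[(1\pm wv)\,\omega+(v\pm w)\,k\right],
\end{equation}
condition \eqref{adm} says that $P$ has no zero with both $z_+$ and $z_-$ in the open upper half-plane.

Theorem 3.2 of~\cite{Knese} states that a polynomial with this property and total degree $M$ is a constant multiple of $\det(A+z_+B_++z_-B_-)$, where the matrices are $M\times M$, $\im A\ge0$, $B_\pm\ge0$ and $B_++B_-=1$. With $L=-A$ and $V=B_--B_+$, this reads
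\begin{equation}\label{det}
P\propto\det(\tilde\omega-w\tilde kV-L),\qquad V=V^\dagger,\quad\|V\|\le1,\quad G\equiv-\im L\ge0 .
\end{equation}
Conversely, every such determinant is admissible, since the matrix in it has positive definite imaginary part when $\im\tilde\omega>w|\im\tilde k|$. It is the dispersion polynomial of
\begin{equation}\label{pde}
\partial_t\Psi+wV\partial_x\Psi=-H\Psi,\qquad H=iL .
\end{equation}
The eigenvalues of $L$ are the $\Omega_j$, and Onsager symmetry is the special case $H=H^\dagger$. The coefficient of $\omega^M$ in $P_v$ is proportional to $\det(1-wvV)\ne0$. Hence there are $M$ modes in every frame, as in~\cite{BMRS,HK}, and they depend continuously on $v$.

For any $\Omega_j$ in the closed lower half-plane, define the triangular matrix
\begin{equation}\label{model}
(L_0)_{jj}=\Omega_j,\qquad (L_0)_{jl}=-2i\sqrt{\Gamma_j\Gamma_l}\quad(j<l),\qquad (L_0)_{jl}=0\quad(j>l).
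\end{equation}
For this matrix $G_{jl}=\sqrt{\Gamma_j\Gamma_l}$, so $G$ is non-negative and has rank at most one.

\subsection{The boosted modes compatible with the rest-frame frequencies}

The answer is expressed through a weighted count of LRF modes. Let $\Delta$ be the closed disc with centre $c=x-iy$ and radius $r>0$, and let $\kappa=\sqrt{|y^2-r^2|}$. For $\im z\le0$, set $h_\Delta(z)=1$ if $z\in\Delta$. If $z\notin\Delta$, set
\begin{equation}\label{h}
h_\Delta(z)=\begin{cases}
\dfrac{1}{\arsinh(\kappa/r)}\,\log\left|\dfrac{z-x-i\kappa}{z-x+i\kappa}\right| &\text{(a) } y>r,\\[3mm]
2r\,|\im z|/|z-x|^2&\text{(b) } y=r,\\[1mm]
\theta(z)/\alpha&\text{(c) } |y|<r,\\[1mm]
0&\text{(d) } y\le-r.
\end{cases}
\end{equation}
In case (c), $\theta(z)$ is the angle that the real chord $[x-\kappa,x+\kappa]$ subtends at $z$, and $\alpha=\arccos(y/r)$ is its value on the lower arc of the circle. The function $h_\Delta$ is a harmonic measure: it is the probability that a Brownian path from $z$ meets $\Delta$ before the rest of the real axis. We shall only need the explicit form \eqref{h}. The \emph{weight} of the disc is
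\begin{equation}
\mathcal N(\Delta)=\sum_{j=1}^Mh_\Delta(\Omega_j).
\end{equation}

\begin{statement}\label{S1}
Let $\Omega_1,\dots,\Omega_M$ lie in the closed lower half-plane, and let $(\omega,k)\in\mathbb C^2$ have $z_+\ne z_-$. There is an admissible polynomial with these LRF frequencies and with $P_v(\omega,k)=0$ if and only if
\begin{equation}\label{crit}
\mathcal N(\Delta)\ge1\quad\text{for every closed disc $\Delta$ containing $z_+$ and $z_-$.}
\end{equation}
It is enough to test the discs whose boundary passes through both points.
\end{statement}

The excluded case $z_+=z_-$ is $\tilde k=0$, where the modes are the $\Omega_j$ themselves. The proof uses the following lemma, which is established in Appendix~\ref{app}.

\begin{lemma}\label{L1}
Let $L$ have eigenvalues $\Omega_j$ and $G=-\im L\ge0$. If $\sigma_{\min}(L-c)\le r$, then $\mathcal N(\Delta)\ge1$. If $G$ has rank at most one, the converse also holds.
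\end{lemma}

\paragraph{Necessity.} By \eqref{det}, a mode provides a unit vector $\psi$ with $L\psi=(\tilde\omega-w\tilde kV)\psi$. The matrix $\tilde\omega-w\tilde kV$ is normal, and its eigenvalues lie on the segment from $z_-$ to $z_+$. If $\Delta$ contains $z_\pm$, it contains this segment. Therefore $\|(L-c)\psi\|\le r$, and Lemma~\ref{L1} gives \eqref{crit}.

\paragraph{Sufficiency.} We take $L=L_0$ and construct $V$. Let $X=(\tilde\omega-L_0)/(w\tilde k)$. The circles through $z_\pm$ have centres $c=\tilde\omega+isw\tilde k$ and radii $|w\tilde k|\sqrt{1+s^2}$, with $s$ real. Since $c-L_0=w\tilde k\,(X+is)$, the converse part of Lemma~\ref{L1} shows that
\begin{equation}\label{pencil}
(X+is)^\dagger(X+is)-(1+s^2)=X^\dagger X-1+2s\im X
\end{equation}
is not positive definite for any real $s$.

Consider the planar set
\[
S=\left\{\left(\|X\psi\|^2-1,\ \im(\psi^\dagger X\psi)\right):\|\psi\|=1\right\}.
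\]
It is compact, and it is convex by the Toeplitz--Hausdorff theorem. Suppose it misses the ray $\{(a,0):a\le0\}$. Strict separation then gives $p\ge0$ and real $q$ with $pa+qb>0$ for all $(a,b)\in S$. By compactness we can increase $p$ slightly and assume $p>0$. Then \eqref{pencil} is positive definite at $s=q/(2p)$, a contradiction.

Hence there is a unit vector $\psi$ for which $\phi=X\psi$ has $\|\phi\|\le1$ and $\psi^\dagger\phi$ real. If $\phi=0$, take $V=0$. Otherwise $\psi$ and $\phi/\|\phi\|$ are unit vectors with a real inner product, so they are equal or are exchanged by a Householder reflection. Take $V$ to be $\|\phi\|$ times the identity or that reflection. In all cases,
\begin{equation}\label{refl}
V=V^\dagger,\qquad V\psi=\phi,\qquad\|V\|=\|\phi\| ,
\end{equation}
and $V$ is real if $\psi$ and $\phi$ are real. Now $(\tilde\omega-w\tilde kV-L_0)\psi=0$, so the determinant \eqref{det} is the required polynomial. This proves Statement~\ref{S1}.

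\section{Conservation of the modes below a given frequency}\label{sec:cons}

We now turn to the homogeneous modes of the boosted frame, namely the roots $\omega_1,\dots,\omega_M$ of $P_v(\omega,0)$. Define
\begin{equation}\label{chi}
\tanh\chi=wv,\qquad \mu=\tanh\frac\chi2,\qquad\zeta_j=\gamma\sqrt{1-w^2v^2}\;\omega_j .
\end{equation}
For $w=1$, $\chi$ is the rapidity and $\zeta_j=\omega_j$. In general, a homogeneous mode has
\begin{equation}\label{hom}
\tilde\omega=\zeta\cosh\chi,\qquad w\tilde k=\zeta\sinh\chi,\qquad z_\pm=e^{\pm\chi}\zeta ,
\end{equation}
and $\im\zeta\le0$ by \eqref{adm}. For $R>0$, we measure the separation of the scale $R$ from the LRF spectrum by
\begin{equation}\label{B}
\mathcal B(R)=\prod_{j=1}^M\frac{\big|R-|\Omega_j|\big|}{R+|\Omega_j|}.
\end{equation}
Hydrodynamic modes contribute a factor of one.

\begin{statement}\label{S2}
(i) If $P$ is admissible and $\mathcal B(R)>\mu$, then no $\zeta_j$ has modulus $R$, and
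\begin{equation}\label{count}
\#\{j:|\zeta_j|<R\}=\#\{j:|\Omega_j|<R\}.
\end{equation}
(ii) The threshold is optimal for every choice of the moduli $|\Omega_j|$ and of $R$. If $\mathcal B(R)\le\mu$, some real admissible theory with LRF frequencies $-i|\Omega_j|$ has the mode $\zeta=-iR$. If $\mathcal B(R)<\mu$, some real admissible theory with these LRF frequencies violates \eqref{count}.
\end{statement}

Since $\mu<1$ and $\mathcal B(R)\to1$ as $R\to\infty$, part (i) applies to all large $R$. There it gives the conservation law of~\cite{BMRS}, together with a radius that encloses every boosted mode. Also $\mathcal B(R)\to1$ as $R\to0$, which gives the conservation of the number of hydrodynamic modes. At intermediate $R$, it guarantees that a group of slow modes stays separated from the fast ones.

\subsection{Derivation of the conservation law}

Suppose that $\zeta$ is a mode with $|\zeta|=R$. Let $\Delta$ be the disc whose diameter joins $z_-$ to $z_+$. It has
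\begin{equation}\label{power}
c=\zeta\cosh\chi,\qquad r=R\sinh\chi,\qquad y\ge0,\qquad x^2+y^2-r^2=R^2 .
\end{equation}
We claim that, throughout the closed lower half-plane,
\begin{equation}\label{proj}
h_\Delta(z)\le\frac{1}{\log(1/\mu)}\,\log\frac{R+|z|}{\big|R-|z|\big|}.
\end{equation}
If $z\in\Delta$, then $Re^{-\chi}\le|z|\le Re^{\chi}$, and the right-hand side is at least one. If $z$ is real and outside $\Delta$, the left-hand side vanishes.

For any other $z$, put
\[
y'=\frac{|z-x|^2+y^2-r^2}{2|\im z|},\qquad r'=\sqrt{y'^2-y^2+r^2}.
\]
Then $z$ lies on the circle with centre $c'=x-iy'$ and radius $r'$. As $z\notin\Delta$, we have $y'>y\ge0$ and so $r'>r$. In cases (a), (b) and (c), formula \eqref{h} becomes, respectively,
\begin{equation}\label{three}
h_\Delta(z)=\frac{\arsinh(\kappa/r')}{\arsinh(\kappa/r)},\qquad\frac r{r'},\qquad\frac{\arcsin(\kappa/r')}{\arcsin(\kappa/r)} .
\end{equation}
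The third expression is at most $r/r'$, by the convexity of $\arcsin$ on $[0,1]$. The first tends to $r/r'$ as $\kappa\to0$. It also increases with $\kappa$, because $b=\arsinh(\kappa/r)$ obeys $d\log b/d\log\kappa=\tanh b/b$, which is a decreasing function of $b$. In case (a), \eqref{power} gives $\kappa\le R$. Thus, in all three cases,
\begin{equation}\label{mid}
h_\Delta(z)\le\frac{\arsinh(R/r')}{\arsinh(R/r)}=\frac{\log\coth(\xi/2)}{\log\coth(\chi/2)},\qquad\text{where } r'=R\sinh\xi .
\end{equation}
By \eqref{power}, $|c'|^2-r'^2=R^2$, so $|c'|=R\cosh\xi$ and $Re^{-\xi}\le|z|\le Re^{\xi}$. This means that $\coth(\xi/2)\le(R+|z|)/|R-|z||$, and \eqref{proj} follows.

Summing \eqref{proj} over the $\Omega_j$ and using Statement~\ref{S1}, we find that every nonzero homogeneous mode satisfies
\begin{equation}\label{master}
\prod_{j=1}^M\frac{\big||\zeta|-|\Omega_j|\big|}{|\zeta|+|\Omega_j|}\le\tanh\frac\chi2 .
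\end{equation}
Now let $\mathcal B(R)>\mu$, and raise the velocity from $0$ to $v$. The $\zeta_j$ start at the $\Omega_j$ and move continuously. The right-hand side of \eqref{master} never exceeds $\mu$ on the way, so none of them reaches the circle $|\zeta|=R$. This proves part (i).

For comparison, Theorem 1 of~\cite{Gav2} implies that, with Onsager symmetry, the smallest single factor in \eqref{master} is already at most $\tanh(\chi/2)$. We show next that in general only the product is bounded in this way.

\subsection{Optimality of the threshold}\label{sec:opt}

Take $\Omega_j=-i\Gamma_j$ with $\Gamma_j\ge0$, so that $H_0=iL_0$ is a real matrix. For $d>1$, consider the disc whose diameter joins $-iR/d$ to $-iRd$. It has $x=0$, $\kappa=R$ and $\arsinh(\kappa/r)=\log\frac{d+1}{d-1}$. By \eqref{h}, its weight is at least one exactly when $\mathcal B(R)\le\frac{d-1}{d+1}$. Since a real matrix has real singular vectors, Lemma~\ref{L1} gives
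\begin{equation}\label{vec}
\mathcal B(R)\le\frac{d-1}{d+1}\quad\Longrightarrow\quad
\left\|\left(R\,\frac{d+d^{-1}}2-H_0\right)\psi\right\|\le R\,\frac{d-d^{-1}}2
\end{equation}
for some real unit vector $\psi$.

If $\mathcal B(R)\le\mu$, we use this with $d=e^\chi$ and set $\phi=(R\cosh\chi-H_0)\psi/(R\sinh\chi)$. The real symmetric matrix $V$ of \eqref{refl} has $\|V\|\le1$ and is a zero of
\begin{equation}
F(V)=\det\left[R\,(\cosh\chi-V\sinh\chi)-H_0\right].
\end{equation}
By \eqref{hom}, the real system \eqref{pde} with this $V$ and $H=H_0$ has the mode $\zeta=-iR$.

If $\mathcal B(R)<\mu$, we can instead take $\psi$ from \eqref{vec} with $d=e^{\chi'}$, for some $0<\chi'<\chi$. Then
\[
\|(R\cosh\chi-H_0)\psi\|\le R\,(\sinh\chi'+\cosh\chi-\cosh\chi')<R\sinh\chi ,
\]
so $F$ has a zero in the open ball $\|V\|<1$ of real symmetric matrices. We claim that $F$ takes both signs in this ball. It is affine along every rank-one direction $uu^T$. If it did not change sign, it would therefore vanish along each such line through any of its zeroes in the ball. These directions span the symmetric matrices, so $F$ would vanish on an open set, and hence identically. This is false, as one sees by taking $V$ to be a large multiple of the identity.

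Finally, the numbers $i\zeta_j$ are the roots of the real polynomial $\lambda\mapsto\det[\lambda(\cosh\chi-V\sinh\chi)-H_0]$. Its leading coefficient is positive, it has no negative roots, and its non-real roots come in pairs of equal modulus. When $F(V)\neq0$, its sign therefore fixes the parity of $\#\{j:|\zeta_j|<R\}$. Both parities occur with the same LRF frequencies, so \eqref{count} fails for at least one $V$. This proves part (ii).

\subsection{The slowest and the fastest non-hydrodynamic modes}

Suppose that the $n\ge1$ nonzero LRF frequencies obey $a\le|\Omega_j|\le b$. Then the boosted frame has exactly $n$ nonzero homogeneous modes, and they satisfy
\begin{equation}\label{gap}
\frac a{K_n}\le\gamma\sqrt{1-w^2v^2}\;|\omega_j|\le K_n\,b,\qquad K_n=\frac{1+\mu^{1/n}}{1-\mu^{1/n}} .
\end{equation}
Indeed, for $R<a/K_n$ or $R>K_nb$, each of the $n$ nontrivial factors in \eqref{B} exceeds $\mu^{1/n}$, and Statement~\ref{S2}(i) applies. By part (ii), the lower bound is attained by a real theory whose $n$ rates all equal $a$, and the upper bound by one whose rates all equal $b$.

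For $n=1$, the constant is the Doppler factor $K_1=e^\chi$. With Onsager symmetry this constant is valid for any number of modes~\cite{Gav2}. Without it, the optimal constant behaves as
\begin{equation}\label{asym}
K_n-1\sim2\left(\frac{wv}2\right)^{1/n}\quad(v\to0),\qquad K_n\sim\frac{2n}{\log(1/\mu)}\quad(n\to\infty).
\end{equation}
In particular, at no nonzero velocity do causality and stability give a bound of the form \eqref{gap} that is uniform in $n$.

\subsection{Isotropic media}\label{sec:iso}

In an isotropic medium $P$ is even in $\tilde k$, while the extremal theories above need not be. For purely damped boosted modes, we can find the exact effect of this restriction.

\begin{statement}\label{S3}
If $P$ is admissible and even in $\tilde k$, and $\zeta=-iR$ with $R>0$ is a mode, then $\mathcal B(R)\le\mu^2$. Conversely, let $\Gamma_1,\dots,\Gamma_n$ be positive rates with $\mathcal B(R)\le\mu^2$. Then some real, isotropic, admissible theory of one conserved charge has the LRF frequencies $0,-i\Gamma_1,\dots,-i\Gamma_n$ in its longitudinal channel, and has the mode $\zeta=-iR$.
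\end{statement}

For the first part, write $P=p(z_+,z_-)$. Let $z=(z_+,z_-)$ have both components in the upper half-plane. The polynomial $s\mapsto p(\operatorname{Re}z+s\im z)$ has no root with $\im s>0$, so its modulus at $s=-i$ is at most its modulus at $s=i$. Hence $\overline{p(\bar z)}/p(z)$ is holomorphic and bounded by one. Restricting it to
\[
z_\pm=iR\,\frac{1\pm\lambda}{1\mp\lambda},\qquad|\lambda|<1,
\]
we obtain a holomorphic function $f(\lambda)$ with $|f|\le1$. The mode gives $f(\mu)=0$. Evenness in $\tilde k$ makes $p$ symmetric, so also $f(-\mu)=0$. The Schwarz lemma now yields
\[
\mu^2\ge|f(0)|=\prod_j\left|\frac{iR+\Omega_j}{iR-\Omega_j}\right|\ge\mathcal B(R).
\]

For the converse, let $H_0$ be the $n\times n$ matrix of Section~\ref{sec:opt}. We couple a density $\rho$ to $n$ relaxing currents,
\begin{equation}\label{diff}
\partial_t\rho+w\sum_ju_j\,\vec\nabla\cdot\vec J_j=0,\qquad\partial_t\vec J_j+w\,u_j\vec\nabla\rho=-\sum_l(H_0)_{jl}\,\vec J_l ,
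\end{equation}
with $u\in\mathbb R^n$. For $\|u\|\le1$, the longitudinal channel has the form \eqref{pde} with $\|V\|=\|u\|$, and it has the stated LRF frequencies. Inserting \eqref{hom} with $\zeta=-iR$, and calling the current amplitudes $\psi$, we find $\rho=(u^T\psi)\tanh\chi$ and
\begin{equation}\label{need}
(R\cosh\chi-H_0)\psi=\delta\,u\,(u^T\psi),\qquad\delta=R\sinh\chi\tanh\chi .
\end{equation}
Choose $\psi$ from \eqref{vec} with $d=\cosh\chi$, for which $\frac{d-1}{d+1}=\mu^2$. With $\phi=(R\cosh\chi-H_0)\psi$, the inequality in \eqref{vec} reads $\|\phi-\delta\psi/2\|\le\delta/2$, or $\|\phi\|^2\le\delta\,\phi^T\psi$. Then $u=\phi/\sqrt{\delta\,\phi^T\psi}$ has $\|u\|\le1$ and solves \eqref{need}. If $\phi=0$, we take $u=0$. This proves Statement~\ref{S3}.

For $n$ equal rates, these theories attain \eqref{gap} with $\mu^{1/n}$ replaced by $\mu^{2/n}$. The linear growth in \eqref{asym} therefore also occurs in isotropic media.

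\subsection{Two simple examples: Equations of second order}

Consider first, with $w=1$, the real equation $(1+\tau\partial_t)^2\varphi=\tau^2\partial_x^2\varphi+2\tau\partial_x\varphi$. Its polynomial is
\begin{equation}
P=(1-i\tau\tilde\omega)^2+\tau^2\tilde k^2-2i\tau\tilde k .
\end{equation}
This is \eqref{det} with $L=L_0$, $\Omega_1=\Omega_2=-i/\tau$ and $V=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so it is admissible. At $k=0$, the quantity $\lambda=i\omega\tau$ obeys $\lambda^2-2e^\chi\lambda+1=0$, whose roots are
\[
\lambda=e^\chi\pm\sqrt{e^{2\chi}-1}=K_2^{\pm1}.
\]
Both bounds in \eqref{gap} are thus saturated at every velocity. For $v=3/5$ the roots are $2\pm\sqrt3$. They fall on either side of the window $8/25\le\lambda\le2$ that Theorem 1 of~\cite{Gav1} gives for Onsager-symmetric theories with the same LRF frequencies.

Consider next the Maxwell--Cattaneo polynomial $\tilde\omega^2+i\tilde\omega/\tau-w^2\tilde k^2$, whose LRF frequencies are $0$ and $-i/\tau$. Its boosted non-hydrodynamic mode is $\zeta=-i\cosh\chi/\tau$. Hence $\mathcal B(|\zeta|)=\mu^2$, which saturates Statement~\ref{S3}.

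\section{The closing of the damping gap under a boost}\label{sec:close}

The bound \eqref{gap} keeps a non-hydrodynamic mode away from the origin. It does not keep it away from the real axis. Statement~\ref{S1} decides exactly when the real axis can be reached.

\subsection{The critical velocity}

\begin{statement}\label{S4}
Let $P$ be admissible, and let its $n$ nonzero LRF frequencies be purely damped. If
\begin{equation}\label{critv}
n\arcsin(wv)<\pi ,
\end{equation}
then every nonzero homogeneous mode of the boosted frame has $\im\omega<0$. If \eqref{critv} fails, then for any $\tau>0$ some admissible polynomial with $n$ LRF frequencies, all equal to $-i/\tau$, has a real nonzero homogeneous mode in the boosted frame.
\end{statement}

Let $\zeta\neq0$ be real. The discs whose boundary passes through $z_\pm=e^{\pm\chi}\zeta$ belong to case (c) of \eqref{h}. They share the same chord, and $\alpha$ takes every value in $(0,\pi)$. Let $\theta_j$ be the angle that this chord subtends at $\Omega_j$. Then $h_\Delta(\Omega_j)=\min(1,\theta_j/\alpha)$, so $\mathcal N(\Delta)\ge1$ is equivalent to $\sum_j\theta_j\ge\alpha$. By Statement~\ref{S1}, the frequency $\zeta$ is attainable if and only if
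\begin{equation}\label{angles}
\sum_j\theta_j\ge\pi .
\end{equation}
A hydrodynamic mode has $\theta_j=0$. For $\Omega_j=-i\Gamma_j$ with $\Gamma_j>0$, the angle is acute, and
\[
\tan\theta_j=\frac{2|\zeta|\,\Gamma_j\sinh\chi}{\Gamma_j^2+\zeta^2}\le\sinh\chi .
\]
Thus $\theta_j\le\arcsin(\tanh\chi)=\arcsin(wv)$, with equality when $\Gamma_j=|\zeta|$. Both parts of Statement~\ref{S4} now follow from \eqref{angles}.

For $n\le2$, the damping therefore survives every boost. For $n\ge3$, it can first be lost at $wv=\sin(\pi/n)$.

\subsection{A simple example: Six modes at half the speed of light}

Let $w=1$ and $b_\pm=(1+i\tau z_\pm)/(1-i\tau z_\pm)$, and consider
\begin{equation}\label{six}
P=(1-i\tau z_+)^3(1-i\tau z_-)^3\left(2-b_+^3+b_-^3\right).
\end{equation}
This is a polynomial in $-i\tilde\omega$ and $i\tilde k$ with real coefficients. It is admissible, because $|b_\pm|<1$ when $\im z_\pm>0$. At $\tilde k=0$ it equals $2(1-i\tau\tilde\omega)^6$, so all six LRF modes decay at the rate $1/\tau$.

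Now take $v=1/2=\sin(\pi/6)$, $k=0$ and $\omega=1/\tau$. Then $\tau z_\pm=3^{\pm1/2}$, which gives $b_+=e^{2\pi i/3}$ and $b_-=e^{\pi i/3}$. The last factor in \eqref{six} vanishes. The moving medium has an undamped homogeneous oscillation, exactly at the critical velocity. The product $P(\tilde\omega,\tilde k)P(\tilde\omega,-\tilde k)$ is an even polynomial with the same oscillation.

\section{Summary and outlook}\label{sec:summary}

\subsection{Concluding remarks}

We have found the exact set of boosted modes that causality and stability allow for given LRF frequencies. It implies that the mode conservation of~\cite{BMRS} holds separately below every scale $R$ with $\mathcal B(R)>\tanh(\chi/2)$, and that this threshold cannot be lowered.

These results answer the question of~\cite{Gav1} for theories with finitely many modes. A gap in $|\omega|$ persists in all frames, with the optimal constant \eqref{gap}, which deteriorates linearly in the number of modes. A gap in the damping rate need not persist, even if all the modes at rest are purely damped.

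\subsection{Future directions and phenomenological implications}

Three problems are not settled here. First, Statement~\ref{S1} concerns one boosted mode at a time, and the theory that realizes a general point may have complex coefficients. The joint range of all $M$ modes remains to be described. Second, Statement~\ref{S3} covers purely damped boosted modes. If oscillating ones are included, we have shown only that the optimal isotropic threshold lies between $\mu^2$ and $\mu$. Third, we have not treated the infinite spectra of holographic theories. By \eqref{asym}, a bound for them that depends only on the LRF gap and the velocities would need input beyond \eqref{adm}.

For applications, Statement~\ref{S2} requires only the moduli of the LRF frequencies, and one may always use $w=1$. For example, suppose that each nonzero frequency has $|\Omega_j|\le a$ or $|\Omega_j|\ge b$, with $a<b$. Taking $R=\sqrt{ab}$ shows that the slow and fast homogeneous modes remain separated in every frame with
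\[
\tanh\frac\chi2<\left(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\right)^{n}.
\]
This can be checked for a model of a fast flow without solving its boosted polynomial.

\appendix

\section{Proof of the lemma: singular values and the weight of a disc}\label{app}

If some $\Omega_j$ lies in $\Delta$, then $\sigma_{\min}(L-c)\le r$ and $\mathcal N(\Delta)\ge1$ both hold. We may therefore assume that none does. A real translation of $L$ and $\Delta$ sets $x=0$. Using $L-L^\dagger=-2iG$, define
\begin{equation}\label{Q}
Q=(L-c)^\dagger(L-c)-r^2=L^\dagger L-2yG+y^2-r^2 .
\end{equation}
We must show that $\mathcal N(\Delta)<1$ implies $Q>0$, and that the converse holds if $\operatorname{rank}G\le1$. We follow the four cases of \eqref{h}.

\paragraph{Case (a).} Here $y^2-r^2=\kappa^2$, and
\[
(L\pm i\kappa)^\dagger(L\pm i\kappa)=L^\dagger L+\kappa^2\mp2\kappa G .
\]
Hence $C=(L+i\kappa)(L-i\kappa)^{-1}$ is a contraction, $1-C^\dagger C$ has the same rank as $G$, and
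\[
2\kappa\,Q=(L-i\kappa)^\dagger\left[(y+\kappa)\,C^\dagger C-(y-\kappa)\right](L-i\kappa).
\]
So $Q>0$ if and only if $\sigma_{\min}(C)>\sqrt{(y-\kappa)/(y+\kappa)}=e^{-\arsinh(\kappa/r)}$. All singular values of $C$ are at most one, and therefore
\[
\sigma_{\min}(C)\ge|\det C|=e^{-\mathcal N(\Delta)\arsinh(\kappa/r)} .
\]
If $\operatorname{rank}G\le1$, at most one singular value differs from one, and this is an equality. Both assertions follow.

\paragraph{Case (b).} Since $0\in\Delta$, the matrix $L$ is invertible. We have $\im(L^{-1})=(L^{-1})^\dagger GL^{-1}\ge0$ and
\[
Q=L^\dagger\left[1-2r\im(L^{-1})\right]L .
\]
The largest eigenvalue of $2r\im(L^{-1})$ is at most its trace, which is $\mathcal N(\Delta)$. The two are equal if $\operatorname{rank}G\le1$.

\paragraph{Case (c).} Here $y^2-r^2=-\kappa^2$ and $\cot\alpha=y/\kappa$. The points $\pm\kappa$ lie in $\Delta$, so $Z=(L-\kappa)(L+\kappa)^{-1}$ exists and is invertible. Its eigenvalues have arguments $-\theta_j$, where $\theta_j=\theta(\Omega_j)\in[0,\alpha)$. From
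\[
(L+\kappa)^\dagger Z(L+\kappa)=L^\dagger L-\kappa^2-2i\kappa G
\]
we see that $\im Z\le0$, that $\im Z$ has the same rank as $G$, and that
\[
Q\sin\alpha=(L+\kappa)^\dagger\im(e^{i\alpha}Z)\,(L+\kappa).
\]
It remains to compare the conditions $\im(e^{i\alpha}Z)>0$ and $\sum_j\theta_j<\alpha$.

We first note a general fact. Suppose that $\im Y\le0$ and $\im(e^{i\beta}Y)>0$ for some $\beta\in(0,\pi]$. The Hermitian and anti-Hermitian parts of $e^{i\beta}Y$ can then be diagonalized by one congruence, so that
\begin{equation}\label{cong}
Y=T^\dagger\operatorname{diag}(e^{-i\vartheta_1},\dots,e^{-i\vartheta_M})\,T,\qquad0\le\vartheta_j<\beta ,
\end{equation}
with $T$ invertible. Deform $T$ to the identity through invertible matrices. The numerical range, and with it the eigenvalues, stays in the sector $-\beta<\arg\le0$ and avoids zero. The sum of the arguments of the eigenvalues is thus continuous along the path. It is fixed modulo $2\pi$ by the phase of the determinant, so it is constant and equals $-\sum_j\vartheta_j$.

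Suppose now that $\sum_j\theta_j<\alpha$, and choose $\alpha'$ with $\sum_j\theta_j<\alpha'<\alpha$. Apply \eqref{cong} to $Y=Z-i\epsilon$ with $\beta=\pi$. For small $\epsilon>0$ we have $\sum_j\vartheta_j<\alpha'$. Each $\vartheta_j$ is then below $\alpha'$, so $\im(e^{i\alpha'}Y)>0$. Letting $\epsilon\to0$ gives $\im(e^{i\alpha'}Z)\ge0$. Because $0<\alpha'<\alpha<\pi$, the matrix $\im(e^{i\alpha}Z)$ is a combination, with positive coefficients, of the non-negative matrices $\im(e^{i\alpha'}Z)$ and $-\im Z$. A null vector of it would be annihilated by both, and hence by $Z$, which is impossible. Thus $\im(e^{i\alpha}Z)>0$.

Conversely, suppose that $\im(e^{i\alpha}Z)>0$ and $\operatorname{rank}G\le1$. Apply \eqref{cong} to $Y=Z$ with $\beta=\alpha$. By the rank condition, at most one $\vartheta_j$ is nonzero. Hence $\sum_j\theta_j=\sum_j\vartheta_j<\alpha$.

\paragraph{Case (d).} Here $\mathcal N(\Delta)=0$ and $Q\ge L^\dagger L+y^2-r^2$. This is positive definite if $y<-r$. If $y=-r$, then $0\in\Delta$, so $L$ is invertible and again $Q>0$. This completes the proof of Lemma~\ref{L1}.

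\begin{thebibliography}{99}

\bibitem{Heller} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, \emph{Rigorous bounds on transport from causality}, Phys. Rev. Lett. {\bf 130} (2023) 261601 [arXiv:2212.07434].

\bibitem{GavBounds} L.~Gavassino, \emph{Bounds on transport from hydrodynamic stability}, Phys. Lett. B {\bf 840} (2023) 137854 [arXiv:2301.06651].

\bibitem{BMRS} S.~Bhattacharyya, S.~Mitra, S.~Roy and R.~Singh, \emph{Relativistic dispersion spectra across Lorentz boosted frames: spurious modes and causality}, JHEP {\bf 05} (2026) 215 [arXiv:2512.12450].

\bibitem{HK} R.~E.~Hoult and P.~Kovtun, \emph{Causality and classical dispersion relations}, arXiv:2309.11703.

\bibitem{Hoult} R.~E.~Hoult, \emph{Causality constraints and anisotropic states}, arXiv:2512.24819.

\bibitem{RMS} S.~Roy, S.~Mitra and R.~Singh, \emph{Necessary and sufficient condition for causality from linearized stability at ultra-high boosts}, arXiv:2605.12291.

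\bibitem{AGR} N.~Abbasi, J.~K.~Ghosh and D.~H.~Rischke, \emph{Near-light-cone nonhydrodynamic structure from boosted hydrodynamics}, arXiv:2607.24576.

\bibitem{Gav1} L.~Gavassino, \emph{How Lorentz boosts reshape relaxation spectra}, arXiv:2601.03081.

\bibitem{Gav2} L.~Gavassino, \emph{The Lorentzian geometry of relaxation}, arXiv:2607.10148.

\bibitem{Serantes} A.~Serantes, \emph{Rigorous bounds on transport for hydrodynamic models}, arXiv:2612.02945.

\bibitem{Knese} G.~Knese, \emph{Global bounds on stable polynomials}, Complex Anal. Oper. Theory {\bf 13} (2019) 1895 [arXiv:1708.01699].

\bibitem{SZ} O.~Szehr and R.~Zarouf, \emph{Maximum of the resolvent over matrices with given spectrum}, arXiv:1501.07007.

\bibitem{SMH} O.~Szehr and A.~M\"uller-Hermes, \emph{Spectral variation bounds in hyperbolic geometry}, arXiv:1405.4031.

\bibitem{HS} A.~Horn and R.~Steinberg, \emph{Eigenvalues of the unitary part of a matrix}, Pacific J. Math. {\bf 9} (1959) 541.

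\bibitem{AY} J.~Agler and N.~J.~Young, \emph{A Schwarz lemma for the symmetrized bidisc}, Bull. London Math. Soc. {\bf 33} (2001) 175.

\end{thebibliography}
\end{document}
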